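# Strong laws and central limit theorems for general Pólya urns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Pólya urns with finitely many colours and random replacements, without assuming balance, irreducibility or triangularity. Under first moments alone we find the almost sure asymptotics of every colour. The answer is an explicit function of finitely many random variables, and in general it cannot be expressed through a deterministic norming sequence. We give the exact moment condition for the classical normings of the embedded branching process. In particular, $L\log L$ gives normings $n^\alpha(\log n)^\gamma$ for the urn. Under second moments we prove that every linear statistic is either deterministic or satisfies a non-degenerate mixed normal limit theorem. All statistics are centred on a single random solution of the mean equation.

## 1. Introduction

An urn contains nonnegative real amounts of $q$ colours, recorded in a row vector $X_n$, with $X_0\neq0$ deterministic. At each step colour $k$ is drawn with probability proportional to $X_{nk}$, and an independent copy of a random row vector $\xi_k$ is added. Put $R=(r_{kj})=(\mathbb E\xi_{kj})$. The urn is *balanced* if $\sum_j\xi_{kj}$ is a constant independent of $k$. Urns with positive activities reduce to this model by rescaling the colours.

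Bose, Dasgupta and Maulik [2] observed that, when the urn is not irreducible or balanced, its strong and weak limits "are not known in full generality". This paper obtains both.

**Previous strong laws.**

- Athreya and Karlin [1] treated irreducible urns. Zhang [20] showed that finite means suffice for these. He also proved convergence of $X_n/n$ under $L\log L$ when $R$ has a strictly positive right eigenvector.
- For deterministic, nonnegative, balanced urns, the growth of every colour was found in [2] in the triangular case and by Dasgupta and Maulik [4] in general.
- Janson [13] treated triangular urns with random, unbalanced replacements having a moment of order $p>1$.
- Kesten and Stigum [14] treated decomposable Galton–Watson processes under $L\log L$ hypotheses. Without $L\log L$ there is the Seneta–Heyde theorem [19, 7], extended to positively regular multitype processes by Hoppe [9].

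**Previous fluctuation results.** Janson treated urns with a simple dominant eigenvalue [11] and two-colour triangular urns [12]. Some three-colour cases are in [2]. Müller [18] proved a central limit theorem with random centring for deterministic, balanced, diagonalisable urns, whose limit vanishes on the non-dominant colours. For branching processes observed at deterministic times, random centrings appear in [8, 10, 15, 16].

**What is new.** Janson [13, Remarks 1.12, 2.1 and 1.9] left open the strong law for general urns, the sufficiency of $L\log L$ even for triangular urns, and the fluctuations of triangular urns. Under hypotheses (H1) and (H2) below we settle all three, and go below $L\log L$.

- Theorem 1 is a strong law for every colour under first moments only. It includes a Seneta–Heyde theorem for decomposable Markov branching processes, of which we know no earlier version. Finite means cannot be dispensed with even for one colour [3].
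- Theorem 2 gives the exact condition for the classical normings in continuous time. The condition is weaker than $L\log L$.
- Theorem 3 is a non-degenerate central limit theorem for every non-deterministic linear statistic. It allows repeated dominant eigenvalues, Jordan blocks and colours of sublinear growth.

We do not identify the laws of the limits, and we do not treat convergence of moments.

## 2. Results

### Hypotheses

We write $|\cdot|$ for the $\ell^1$ norm. The relation $\sim$ between vectors is coordinatewise. We write $a\asymp b$ if $a/b$ eventually lies between two positive, possibly random, constants.

**(H1)** For every $k$, $\mathbb E|\xi_k|<\infty$, $\xi_{kj}\ge0$ for $j\ne k$, and $\xi_{kk}$ is bounded below. The counts never become negative.

Write $k\to j$ if $k\neq j$ and $r_{kj}>0$. The *classes* are the strongly connected components of this graph, and $C'\preceq C$ means that $C$ can be reached from $C'$. A subscript $C$ restricts a vector or matrix to $C$. A *parent* of $C$ is a colour $k\notin C$ with $r_{kC}:=(r_{kj})_{j\in C}\ne0$.

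Let $\lambda_C$ be the Perron root of $R_C$. Let $\pi_C,v_C>0$ be its left and right eigenvectors, with $|\pi_C|=\pi_Cv_C=1$. Define
$$\rho_C=\max_{C'\preceq C}\lambda_{C'},\qquad 
\kappa_C=\max\{m:\ \exists\, C_0\prec\dots\prec C_m\preceq C \text{ with all }\lambda_{C_l}=\rho_C\}.$$
For $i\in C$ put $\rho_i=\rho_C$ and $\kappa_i=\kappa_C$. Let
$$\lambda=\max_i\rho_i,\qquad \kappa=\max\{\kappa_i:\rho_i=\lambda\},\qquad \alpha_i=\rho_i/\lambda .$$
Call $C$ *principal* if $\lambda_C=\rho_C>0$.

**(H2)** We have $\lambda>0$, and $\xi_{ii}\ge0$ whenever $\rho_i\le0$.

Under (H2), a colour with $\rho_i\le 0$ forms a class by itself and has $\xi_{ii}=0$ and $\rho_i=0$. Some such restriction on removals is needed: otherwise a colour can behave like an $M/M/\infty$ queue, which obeys no strong law.

Let $\Omega_*$ be the event that every colour is drawn infinitely often. **We assume (H1), (H2) and $\mathbb P(\Omega_*)>0$ throughout**, and write $\mathbb P_*=\mathbb P(\cdot\mid\Omega_*)$.

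These assumptions hold, with $\mathbb P(\Omega_*)=1$, for every urn with nonnegative integrable replacements in which no $\xi_k$ is a.s. zero and every colour can appear. With removals, the colours drawn finitely often eventually have count zero. By the Markov property, the theorems then apply to the urn of surviving colours whenever it satisfies (H2).

### Continuous time

We use the embedding of [1], in the form of a random time change [5, Chapter 6]:
$$X(t)=X_0+\sum_kS_k(A_k(t)),\qquad A(t)=\int_0^tX(s)\,ds. \tag{2.1}$$
Here the $S_k$ are independent compound Poisson processes of rate one, with jumps distributed as $\xi_k$. They grow at most linearly, so there is no explosion.

Let $N(t)$ be the number of draws up to time $t$, and let $\tau_n$ be the time of the $n$th draw. Then $X_n=X(\tau_n)$. The point measure $\mu_k(dt,dz)$ of the times and values of the replacements of colour $k$ has compensator $X_k(t)\,dt\,\mathbb P(\xi_k\in dz)$. We write $\tilde\mu_k$ for the compensated measure and $(\mathcal F_t)$ for the filtration generated by the $\mu_k$. Up to a null set, $\Omega_*$ is the event that every $A_k(t)\to\infty$.

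### The strong law

For a principal class $C$, let $\lambda_C(u)$ be the Perron root of the truncated matrix
$$R_C(u)=\big(\mathbb E[\xi_{ij}\wedge u]\big)_{i,j\in C}.$$
It increases to $\lambda_C$ as $u\to\infty$. Fix $u_0\geq1$ such that $\xi_{kk}\ge-u_0$ for all $k$ and $\lambda_C(u_0)>0$ for all principal $C$.

We now select certain classes, called *leaders*, and define deterministic functions $\phi_i^L(t)$ for each leader $L$. Go through the classes with $\rho_C>0$ in an order compatible with $\preceq$. For each leader $L$ already selected, put
$$h_C^L=\sum_{k\notin C,\ \rho_k=\rho_C}\phi_k^L\,r_{kC}.$$

**(a)** If $C$ is not principal, put $\phi_C^L=h_C^L(\rho_C-R_C)^{-1}$.

**(b)** If $C$ is principal, put $h_C=\sum_Lh_C^Lv_C$, and define $y_C$ and $Q_C$ by
$$y_C'=\lambda_C(y_C)\,y_C+h_C,\quad y_C(0)=u_0,\qquad Q_C(t)=\exp\int_0^t\lambda_C(y_C(s))\,ds .$$
If $\int_0^\infty h_C/Q_C<\infty$, declare $C$ a leader and put $\phi_C^C=Q_C\pi_C$. Otherwise put
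$$\phi_C^L(t)=\pi_C\,Q_C(t)\int_0^t\frac{h_C^L(s)v_C}{Q_C(s)}\,ds .$$

All $\phi_i^L$ not assigned by these rules are zero. Finally, let
$$\psi_L=\frac1\lambda\sum_{i:\rho_i=\lambda}\phi_i^L,\quad \psi=\sum_L\psi_L,\quad t_n=\inf\{t:\psi(t)\ge n\},\quad p_L(n)=\frac{\psi_L(t_n)}{\psi(t_n)}.$$

**Theorem 1.** *There are random variables $W_L\in(0,\infty)$, one for each leader, such that the following holds $\mathbb P_*$-a.s. If $\rho_i>0$, then*
$$X_i(t)\sim\sum_LW_L\phi_i^L(t), \tag{2.2}$$
$$X_{ni}\sim\frac{\sum_LW_L\,\phi_i^L(t_n)}{\big(\sum_LW_L\,p_L(n)\big)^{\alpha_i}} . \tag{2.3}$$
*In particular $X_{ni}\asymp\sum_L\phi_i^L(t_n)$, and this deterministic sequence is regularly varying with index $\alpha_i$. If $\rho_i=0$, then $X_i(t)\sim c_it^{\kappa_i}$ and $X_{ni}\sim c_i(\lambda^{-1}\log n)^{\kappa_i}$, with a deterministic $c_i>0$.*

Section 5 gives a two-colour urn for which no deterministic sequence $b_n$ makes $X_{n1}/b_n$ converge a.s. to a positive finite limit. So (2.3) cannot in general be replaced by a strong law of the usual form.

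For principal $C$, let
$$\varepsilon_C(u)=\sum_{i,j\in C}\pi_{C,i}\,\mathbb E(\xi_{ij}-u)^+\,v_{C,j}.$$

**Theorem 2.** *The following are equivalent.*

1. *For every $i$, $X_i(t)/(t^{\kappa_i}e^{\rho_it})$ converges $\mathbb P_*$-a.s. to a limit $\mathcal X_i\in(0,\infty)$.*
2. *Every principal class with $\kappa_C=0$ satisfies $\mathbb E[\xi_{ij}\log^+\xi_{ij}]<\infty$ for $i,j\in C$. For every principal class with $\kappa_C\ge1$, the function $\varepsilon_C(u)\log u$ has a finite limit as $u\to\infty$.*

*These conditions hold if all replacements are in $L\log L$. When they hold, for every $i$ the ratio*
$$\frac{X_{ni}}{n^{\alpha_i}(\log n)^{\kappa_i-\alpha_i\kappa}}$$
*converges $\mathbb P_*$-a.s. to a positive finite limit.*

### The central limit theorem

**Theorem 3.** *Suppose that $\mathbb E|\xi_k|^2<\infty$ for all $k$. There is a random solution $(x_0(t),x(t))\in\mathbb R\times\mathbb R^q$ of the mean equation*
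$$x'=xR,\qquad x_0'=x_1+\dots+x_q,$$
*with the following property. Let $\theta_n$ be the largest root of $x_0(\theta)=n$, which exists $\mathbb P_*$-a.s. for large $n$. For each column vector $f\in\mathbb R^q$, one of two alternatives holds.*

1. *There is a constant $c$ such that $\xi_kf=c$ a.s. for all $k$. Then $X_nf=X_0f+cn$.*
2. *There are constants $\beta\in[0,1]$ and $\gamma\in\mathbb R$, with $n^\beta(\log n)^\gamma\to\infty$, and a random variable $\sigma$ with $0<\sigma<\infty$ $\mathbb P_*$-a.s., such that*
$$\frac{(X_n-x(\theta_n))f}{\sqrt{n^\beta(\log n)^\gamma}}\longrightarrow\sigma\mathcal Z\qquad\text{stably under }\mathbb P_* .$$
*Here $\mathcal Z$ is standard normal and independent of the process.*

*The convergence holds jointly for finitely many $f$, with a conditionally Gaussian limit.*

The proof gives formulas for $x$, $\beta$, $\gamma$ and $\sigma$. For example, take $\xi_1=(1,1)$, $\xi_2=(0,1)$ and $X_{01}>0$. The formulas give random variables $V_1,V_2$ such that
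$$\frac{X_{n1}-V_1e^{\theta_n}}{\sqrt{n/\log n}}\longrightarrow \mathcal Z,\qquad\text{where } (V_2+V_1\theta_n)e^{\theta_n}=n+X_{02}.$$
The implicit centring absorbs infinitely many logarithmic corrections to $X_{n1}\sim n/\log n$.

## 3. Pathwise growth rates

Let $\mathcal R_\rho$ be the set of continuous, nonnegative, eventually positive functions $f$ such that $f(t+s)/f(t)\to e^{\rho s}$ as $t\to\infty$, locally uniformly in $s$. It is closed under positive linear combinations. We use two elementary facts.

**(R1)** If $f\in\mathcal R_\rho$ and $\epsilon>0$, there is $K$ such that, for large $s$ and all $t\geq s$,
$$K^{-1}e^{(\rho-\epsilon)(t-s)}\le f(t)/f(s)\le Ke^{(\rho+\epsilon)(t-s)}.$$

**(R2)** If $f\in\mathcal R_0$, then $f(t)=o(\int_0^tf)$, and hence $t\mapsto\int_0^tf$ belongs to $\mathcal R_0$.

For $\rho>\lambda_C$, the matrix $(\rho-R_C)^{-1}=\int_0^\infty e^{-\rho s}e^{sR_C}ds$ has strictly positive entries. By induction, each $\phi_i^L$ is therefore identically zero or in $\mathcal R_{\rho_i}$. Moreover, if $\rho_i>0$, at least one $\phi_i^L$ is nonzero.

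**Lemma 4.** *$\mathbb P_*$-a.s., $X_i(t)/A_i(t)\to\rho_i$ for all $i$, and hence $A_i\in\mathcal R_{\rho_i}$. Moreover:*

1. *If $\rho_i=0$, then $X_i(t)\sim c_it^{\kappa_i}$ with a deterministic $c_i>0$.*
2. *If $\rho_C>0$ and $C$ is not principal, then $A_C\sim J(\rho_C-R_C)^{-1}$, where $J=\sum_{k\notin C}A_kr_{kC}$.*
3. *If $C$ is principal, then $A_C/|A_C|\to\pi_C$.*

*Proof.* Fix a path on which $A_k\to\infty$ and $S_k(u)/u\to\mathbb E\xi_k$ for all $k$. We use induction over the classes.

Suppose $\rho_i=0$, so that $\xi_{ii}=0$. If $i$ has no parent, then $X_i\equiv X_{0i}>0$. Otherwise $X_i\sim\sum_{k\to i}r_{ki}A_k$ and $\kappa_i=1+\max_{k\to i}\kappa_k$. This proves (1), and also $X_i/A_i\to0$.

Now suppose $\rho_C>0$. For large $t$, (2.1) can be written as
$$A_C'=A_CB(t)+\tilde J(t),\qquad B(t)\to R_C,\qquad 0\le\tilde J=J+o(|J|), \tag{3.1}$$
where $B_{kj}=(S_{kj}(A_k)+\delta_{kj}X_{0j})/A_k$. The off-diagonal entries of $B$ are nonnegative, so the propagator $\Phi(s,t)$ of $a'=aB$ is nonnegative. Also $\Phi(t-s,t)\to e^{sR_C}$ locally uniformly in $s$.

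Given $\epsilon>0$, we have $B(t)v_C\le(\lambda_C+\epsilon)v_C$ after some time $T$. Hence $\|\Phi(s,t)\|\le Ke^{(\lambda_C+\epsilon)(t-s)}$ for $t\ge s\ge T$. Variation of constants gives
$$A_C(t)=A_C(T)\Phi(T,t)+\int_0^{t-T}\tilde J(t-s)\Phi(t-s,t)\,ds. \tag{3.2}$$
If $C$ has parents, let $\rho'$ be the largest $\rho_k$ among them. By induction $|J|\in\mathcal R_{\rho'}$, and $J(t-s)=e^{-\rho's}J(t)+o(|J(t)|)$ locally uniformly in $s$.

If $C$ is not principal, then $\rho'=\rho_C>\lambda_C$. Dominated convergence in (3.2), justified by (R1), gives $A_C=J(\rho_C-R_C)^{-1}+o(|J|)$. Every coordinate of the main term is $\asymp|J|$. This proves (2), and then (3.1) gives $X_C\sim\rho_CA_C$.

If $C$ is principal, then either $J=0$ or $\rho'\le\lambda_C$. In the second case, restricting the integral in (3.2) to $[0,b]$ gives $A_C(t)v_C\ge(b+o(1))J(t)v_C$ for every $b$. So in both cases $|J|=o(|A_C|)$, and
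$$X_C=A_C'=A_CR_C+o(|A_C|).$$
Since $A_C$ is nondecreasing, it follows that $A_C(t)=A_C(t-b)e^{bR_C}+o(|A_C(t)|)$ for each fixed $b$. By Perron–Frobenius theory, the direction of $ae^{bR_C}$ tends to $\pi_C$ as $b\to\infty$, uniformly over nonzero $a\ge0$. This proves (3), and then $X_C\sim\lambda_CA_C$. ∎

## 4. Proof of Theorem 1

The next lemma allows a random truncation level to be replaced by a deterministic one, even in the presence of input from other classes.

**Lemma 5.** *Let $\ell:[u_0,\infty)\to(0,\infty)$ be continuous, bounded and nondecreasing. Let $h\ge0$ and $U\ge u_0$ be continuous, with $U\uparrow\infty$. Suppose that $y,\tilde y>0$ satisfy*
$$y'=\ell(y)y+h,\quad y(0)=u_0,\qquad \tilde y'=\ell(U)\tilde y+h,$$
*and that $U\asymp\tilde y$. Then $\int_0^\infty|\ell(U)-\ell(y)|\,dt<\infty$ and $y\asymp U$.*

*Proof.* Put $d=\log(\tilde y/y)$. Then $d'=\ell(U)-\ell(y)+h(1/\tilde y-1/y)$. The last term is zero or has the sign opposite to $d$, so $|d|'\le|\ell(U)-\ell(y)|$ almost everywhere. Put $\Delta(t)=\int_T^t|\ell(U)-\ell(y)|$. Since $U\asymp\tilde y$, there is a finite $K_T$ such that
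$$|\log U(s)-\log y(s)|\le K_T+\Delta(t)\qquad(T\le s\le t). \tag{4.1}$$

Let $\nu$ be the finite Stieltjes measure of $x\mapsto\ell(e^x)$. Then $|\ell(U(s))-\ell(y(s))|$ is the $\nu$-measure of the interval between $\log U(s)$ and $\log y(s)$. For $s\ge T$, this interval lies in $[x_T,\infty)$, where $x_T=\log\min(U(T),y(T))$.

We have $(\log y)'\ge\ell(u_0)$. So by (4.1), the set of $s\in[T,t]$ for which the interval contains a given point has Lebesgue measure at most $2(K_T+\Delta(t))/\ell(u_0)$. Fubini's theorem gives
$$\Delta(t)\le\frac{2\nu[x_T,\infty)}{\ell(u_0)}\,\big(K_T+\Delta(t)\big).$$
Choose $T$ so large that the fraction is at most $1/2$. Then $\Delta(t)\le K_T$ for all $t$, and (4.1) gives $y\asymp U$. ∎

We prove (2.2) by induction over the classes. For a non-principal class it follows from Lemma 4(2), because parents with $\rho_k<\rho_C$ are negligible by (R1). So let $C$ be principal, and write $\rho=\rho_C$.

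**Step 1: a scalar equation.** We follow a slowly moving eigenvector, as in Levinson's theorem on linear differential systems [17].

Let $v(u)$ be the right Perron vector of $R_C(u)$, normalised by $\pi_Cv(u)=1$. The matrices $B$ with $R_C(u_0)\le B\le R_C$ form a compact convex set of irreducible matrices. On this set the Perron root is simple, so the root and the normalised eigenvector are Lipschitz functions of $B$. The entries of $R_C(u)$ are monotone and Lipschitz in $u$. Hence $v$ is continuous, has finite total variation on $[u_0,\infty)$, and tends to $v_C$.

Put
$$U(t)=u_0+|A_C(t)|,\qquad Y(t)=X_C(t)\,v(U(t)).$$
By Lemma 4, $Y\sim\rho U$ and $X_C\sim Y\pi_C$ on $\Omega_*$. Note also that $X_k\,dt\le dU$ for $k\in C$.

The expected number of draws from $C$ whose replacement $z$ satisfies $|z|>U(t)$ is therefore at most
$$\sum_{k\in C}\int_0^\infty\mathbb P(|\xi_k|>u)\,du<\infty.$$
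So there are a.s. only finitely many such draws.

Define the local martingale
$$Z(t)=\sum_{k\in C}\int_0^t\!\!\int\frac{(z_C\wedge U(s))\,v(U(s))}{\max(Y(s-),\,\rho U(s)/2)}\,\tilde\mu_k(ds,dz),$$
where the truncation is coordinatewise. Its bracket has a deterministic bound:
$$\langle Z\rangle_\infty\le K\sum_{k\in C}\int_0^\infty\frac{\mathbb E(|\xi_k|\wedge u)^2}{u^2}\,du=2K\sum_{k\in C}\mathbb E|\xi_k| .$$
Thus a.s. $Z$ converges and $\sum(\Delta Z)^2<\infty$.

The input from other classes is the nondecreasing process
$$I(t)=\sum_{k\notin C}\int_0^t\!\!\int z_C\,v(U(s))\,\mu_k(ds,dz).$$

From now on we argue pathwise on $\Omega_*$. Choose $T$ after which no replacement from $C$ is truncated, $Y\ge\rho U/2$, and $|\Delta Z|<1/2$. The product rule and the identity $X_CR_C(U)v(U)=\lambda_C(U)Y$ give, for $t>T$,
$$dY=Y_-\big(\lambda_C(U)\,dt+dH\big)+dI,\qquad H(t)=Z(t)-Z(T)+\int_T^t\frac{X_C\,dv(U)}{Y}. \tag{4.2}$$
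The function $H$ has locally finite variation. It converges, because $X_C/Y$ is bounded and $v(U)$ has finite total variation. Its jumps are square summable, so
$$\mathcal E(t)=e^{H(t)}\prod_{T<s\le t}(1+\Delta H(s))e^{-\Delta H(s)}$$
converges to a positive finite limit.

Put $\tilde Q(t)=\exp\int_0^t\lambda_C(U)\,ds$ and $F=\mathcal E\tilde Q$. Since $H$ and $I$ have no common jumps, the solution of (4.2) is
$$Y(t)=F(t)\Big(\frac{Y(T)}{F(T)}+\int_T^t\frac{dI}{F}\Big). \tag{4.3}$$

**Step 2: the input.** Put $h^W=\sum_LW_Lh_C^Lv_C$. Let $Q>0$ be any $C^1$ function with $Q'/Q\to\rho$. We claim that the integrals $\int_T^\infty dI/Q$ and $\int_0^\infty h_C/Q$ converge or diverge together, and that in the divergent case
$$\int_T^t\frac{dI}{Q}\sim\int_0^t\frac{h^W}{Q}\,ds. \tag{4.4}$$

If $h_C\equiv0$, every parent has $\rho_k<\rho$. Then $I=O(e^{(\rho-\epsilon)t})$ for some $\epsilon>0$, and both integrals converge.

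Otherwise $h^W\asymp h_C$. The law of large numbers, Lemma 4 and the induction hypothesis give $I\sim Jv_C\sim h^W/\rho$. Integrating by parts,
$$\int_T^t\frac{dI}{Q}=\frac{I(t)}{Q(t)}-\frac{I(T)}{Q(T)}+\int_T^t\frac{IQ'}{Q^2}\,ds .$$
The last integrand is asymptotic to $h^W/Q\in\mathcal R_0$. The first term is $o(\int_0^th^W/Q)$ by (R2). The claim follows.

**Step 3: removing the random truncation.** By (4.3) and Step 2 with $Q=\tilde Q$,
$$U\asymp Y\asymp\tilde y:=\tilde Q(t)\Big(1+\int_0^t\frac{h_C}{\tilde Q}\,ds\Big).$$
Since $\tilde y'=\lambda_C(U)\tilde y+h_C$, Lemma 5 applies. It shows that $y_C\asymp U$ and that $F/Q_C$ tends to some $c\in(0,\infty)$.

Now apply Step 2 with $Q=Q_C$. If $C$ is a leader, (4.3) gives $Y\sim W_CQ_C$, where
$$W_C=c\Big(\frac{Y(T)}{F(T)}+\int_T^\infty\frac{dI}{F}\Big)\in(0,\infty).$$
If $C$ is not a leader, the factors $c$ cancel and (4.4) gives
$$Y(t)\sim Q_C(t)\int_0^t\frac{h^W}{Q_C}\,ds. \tag{4.5}$$
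Since $X_C\sim Y\pi_C$, this proves (2.2).

**Step 4: discrete time.** The law of large numbers for Poisson processes and Lemma 4 give
$$N(t)\sim|A(t)|\sim\sum_LW_L\psi_L(t).$$
For large $n$ we have $N(\tau_n)=n=\psi(t_n)$. Hence $\psi(\tau_n)\asymp\psi(t_n)$, and $\tau_n-t_n$ is bounded by (R1). Each nonzero $\psi_L$ is in $\mathcal R_\lambda$, so
$$e^{\lambda(\tau_n-t_n)}\sum_LW_Lp_L(n)\to1 .$$
Likewise $X_{ni}\sim e^{\rho_i(\tau_n-t_n)}\sum_LW_L\phi_i^L(t_n)$. This proves (2.3).

Because $\psi\in\mathcal R_\lambda$, we have $t_{\lfloor an\rfloor}-t_n\to\lambda^{-1}\log a$ for $a>0$, which gives the regular variation. Finally $\tau_n\sim t_n\sim\lambda^{-1}\log n$, so Lemma 4(1) covers the colours with $\rho_i=0$. ∎

## 5. Proof of Theorem 2, and a counterexample

Call a class *regular* if the convergence in Theorem 2(1) holds for its colours. To prove the equivalence, assume that all classes strictly preceding $C$ are regular. It suffices to show that $C$ is regular exactly when it satisfies its condition in (2).

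If $C$ is not principal, there is no condition, and $C$ is regular by Lemma 4.

Let $C$ be principal, with $\rho=\rho_C$, and put $\eta(t)=\rho-\lambda_C(y_C(t))$. This function decreases to zero. We have $\log y_C(t)\sim\rho t$, since $y_C\asymp U$. We also have
$$\rho-\lambda_C(u)=\pi_C\big(R_C-R_C(u)\big)v(u)=(1+o(1))\,\varepsilon_C(u). \tag{5.1}$$

*Case $\kappa_C=0$.* Here $h_C=0$, so $Y\sim W_Ce^{\rho t}\exp(-\int_0^t\eta)$. Thus $C$ is regular if and only if $\int_0^\infty\eta<\infty$. By (5.1) and monotonicity, this is equivalent to $\int_1^\infty\varepsilon_C(u)\,du/u<\infty$. By Fubini's theorem, that is the stated $L\log L$ condition.

*Case $m:=\kappa_C\ge1$.* Here $h^W\sim ct^{m-1}e^{\rho t}$ with a random $c>0$. As $Q_C\le e^{\rho t}$, the class is not a leader. By (4.5), $Y\sim e^{\rho t}w(t)$, where
$$w'=-\eta w+e^{-\rho t}h^W,\qquad w(0)=0 .$$
If $t\eta(t)\to b<\infty$, then $\exp\int_0^t\eta$ is regularly varying with index $b$. Karamata's integration theorem then gives $w\sim ct^m/(m+b)$.

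Conversely, suppose that $w\sim c't^m$ with $c'>0$. Integrating the equation gives $\int_0^t\eta w=(c/m-c'+o(1))t^m$. Apply this over $[t,(1+\delta)t]$ and $[(1-\delta)t,t]$, use the monotonicity of $\eta$, and let $\delta\downarrow0$. The result is $t\eta(t)\to c/c'-m$.

So $C$ is regular if and only if $t\eta(t)$ has a finite limit. By (5.1), this holds if and only if $\varepsilon_C(u)\log u$ has a finite limit. The equivalence is proved.

Under $L\log L$, we have $\varepsilon_C(u)\log u\to0$, so (2) holds. When (1) holds, Lemma 4 gives $N(t)\sim\mathcal Nt^\kappa e^{\lambda t}$ with $\mathcal N\in(0,\infty)$. Hence
$$\tau_n-s_n\to\Theta\in\mathbb R,\qquad\text{where } s_n=\lambda^{-1}(\log n-\kappa\log\log n). \tag{5.2}$$
Substituting in (1) gives the last assertion. ∎

**An urn with no norming sequence.** Take $X_0=(1,1)$, $\xi_1=(\zeta_1,0)$ and $\xi_2=(0,\zeta_2)$. For $m\geq 1$ let $u_m=\exp(2^{m^2})$. Let $\zeta_1=u_m$ with probability $2^{-m}/u_m$ for each odd $m$, and define $\zeta_2$ in the same way using even $m$. Put the remaining mass of each variable at the point of $(0,1)$ that makes its mean equal to one.

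Both colours are leaders, and
$$\log\frac{Q_1(t)}{Q_2(t)}=\int_0^t\big(\varepsilon_2(y_2)-\varepsilon_1(y_1)\big)\,ds .$$
For large $m$ and $2\log u_{m-1}\le s\le\frac12\log u_m$, both $y_i(s)$ lie in $[u_{m-1},u_m/10]$. There the colour with an atom at $u_m$ has $\varepsilon_i\ge\frac9{10}2^{-m}$, while the other has $\varepsilon_i\le\frac23 2^{-m}$.

This time interval therefore contributes an amount of order $2^{m^2-m}$, with sign $(-1)^m$. All earlier times contribute $O(2^{m^2-2m})$. Since $t_{n+1}-t_n\to0$, it follows that $p_1(n)$ has both $0$ and $1$ as limit points. By Theorem 1,
$$\frac{X_{n1}}n\sim\frac{W_1p_1(n)}{W_1p_1(n)+W_2p_2(n)} .$$
So the proportion of colour 1 a.s. has lower limit $0$ and upper limit $1$.

Suppose that $X_{n1}/b_n$ had a positive finite a.s. limit, with $b_n$ deterministic. A subsequence with $p_1\to1$ shows that the limit is constant. A subsequence with $p_1\to0$ shows that it is a constant multiple of $W_1/W_2$. But $W_1$ and $W_2$ are independent. Also $W_1=e^{-\tau}W'$, where the exponential time $\tau$ of the first draw of colour 1 is independent of $W'$. So $W_1/W_2$ is not constant, a contradiction.

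## 6. Proof of Theorem 3

Theorem 2 applies, so we may use the limits $\mathcal X_k$ and (5.2). By the usual localisation and Gronwall argument, $\mathbb EX(t)=X_0e^{tR}$. Induction over the classes, using variation of constants and $\|e^{tR_C}\|\le Ke^{\lambda_Ct}$, gives
$$(e^{tR})_{jk}+\mathbb EX_k(t)\le K(1+t)^{\kappa_k}e^{\rho_kt}. \tag{6.1}$$

### Step 1: the centring

Add a coordinate $0$ that counts draws: $\hat X=(N,X)$ and $\hat\xi_k=(1,\xi_k)$. Let $e_0$ be the corresponding unit column vector. Let $\hat R$ be the matrix with row $0$ equal to zero and row $k$ equal to $\mathbb E\hat\xi_k$. Then
$$d\hat X=\hat X\hat R\,dt+\sum_kdM_k,\qquad M_k(t)=\int_0^t\!\!\int(1,z)\,\tilde\mu_k(ds,dz),$$
where the $M_k$ are orthogonal square integrable martingales.

We split the spectrum at a different place for each colour. Let $P_k$ be the spectral projection of $\hat R$ for the eigenvalues with real part greater than $\rho_k/2$. Define
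$$V=\hat X(0)+\sum_k\int_0^\infty dM_k(s)\,e^{-s\hat R}P_k,\qquad \hat x(t)=(x_0(t),x(t))=Ve^{t\hat R}.$$
The integrals converge in $L^2$ by (6.1). Variation of constants gives
$$G(t):=\hat X(t)-\hat x(t)=\sum_k\int_0^\infty dM_k(s)\,\Gamma_k(t-s), \tag{6.2}$$
where $\Gamma_k(u)=e^{u\hat R}(1-P_k)$ for $u\ge0$ and $\Gamma_k(u)=-e^{u\hat R}P_k$ for $u<0$.

### Step 2: variances

Let $\mathcal H_k$ be the span in $L^2$ of the coordinates of $\hat\xi_k$. It is a finite-dimensional Hilbert space. For a column vector $g\in\mathbb R^{1+q}$, put
$$F_{k,g}(u)=e^{-\rho_ku/2}\,\hat\xi_k\Gamma_k(u)g\in\mathcal H_k .$$
The $j$th derivative of $\Gamma_k$ jumps by $\hat R^j$ at $0$. Therefore
$$F_{k,g}\equiv0\quad\Longrightarrow\quad\hat\xi_k\hat R^jg=0\text{ a.s. for all }j\ge0. \tag{6.3}$$
Call $g$ *null* if $\hat\xi_kg=0$ a.s. for all $k$. If $g$ is not null, then some $F_{k,g}$ is nonzero.

On each half-line, $F_{k,g}$ is an exponential polynomial. It decays exponentially at $-\infty$. If it is nonzero, there are two possibilities at $+\infty$:

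- It decays exponentially. Put $m_k(g)=0$.
- It equals $u^d\Pi(u)+o(u^d)$, with an integer $d\ge0$ and a nonzero trigonometric polynomial $\Pi$. Put $m_k(g)=2d+1$.

For nonzero $F_{k,g}$, let $w_{k,g}(t)=t^{\kappa_k+m_k(g)}e^{\rho_kt}$. For non-null $g$, let $w_g$ be the fastest growing of these functions.

*We have $w_g\to\infty$.* This is clear unless $F_{k,g}\equiv0$ for every $k$ with $\rho_k>0$. In that case (6.3) shows that $\hat Rg$ is supported on the colours with $\rho_k=0$. On such vectors $\hat R$ acts nilpotently, so $g$ lies in the generalised kernel of $\hat R$. Choose $k$ with $\hat\xi_kg\ne0$. Then $\rho_k=0$ and $F_{k,g}$ is a nonzero polynomial on $[0,\infty)$, so $m_k(g)\ge1$.

The predictable covariation of the stochastic integrals $G(t)g$ and $G(t)h$ in (6.2) is
$$\mathcal C_t(g,h)=\sum_ke^{\rho_kt}\int_0^\infty e^{-\rho_ks}X_k(s)\,\langle F_{k,g}(t-s),F_{k,h}(t-s)\rangle\,ds .$$
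On $\Omega_*$ we have $e^{-\rho_ks}X_k(s)\sim\mathcal X_ks^{\kappa_k}$. So when both kernels are nonzero, the $k$th term equals $(\mathcal X_kc_k(g,h)+o(1))\sqrt{w_{k,g}w_{k,h}}$, where
$$c_k(g,h)=\begin{cases}\int_{\mathbb R}\langle F_{k,g},F_{k,h}\rangle\,du,& m_k(g)=m_k(h)=0,\\[3pt] 0,&\text{exactly one of }m_k(g),m_k(h)\text{ is }0,\\[3pt] \overline{\langle\Pi,\Pi'\rangle}\int_0^1s^{\kappa_k}(1-s)^{d+d'}ds,& m_k(g)=2d+1,\ m_k(h)=2d'+1.\end{cases}$$
The bar denotes the mean value of a trigonometric polynomial. In the first two cases the inner product decays exponentially in both directions, and dominated convergence applies. In the third case, rescale $s$ by $t$ and use the Riemann–Lebesgue lemma.

These formulas show that $c_k(g,g)>0$ and $c_k(g,h)^2\le c_k(g,g)c_k(h,h)$. *The last inequality is strict if $m_k(g)\ne m_k(h)$*, because different powers of $1-s$ are not proportional.

For non-null $g$ and $h$ we obtain, $\mathbb P_*$-a.s.,
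$$\frac{\mathcal C_t(g,h)}{\sqrt{w_g(t)w_h(t)}}\to\Sigma(g,h):=\sum_{k:\ w_{k,g}=w_g,\ w_{k,h}=w_h}\mathcal X_kc_k(g,h), \tag{6.4}$$
with $\Sigma(g,g)>0$. The same computation with (6.1) gives
$$\mathbb E(G(t)g)^2=O(w_g(t)). \tag{6.5}$$

### Step 3: non-degeneracy

Regard $f$ as a vector of $\mathbb R^{1+q}$ with zeroth coordinate $0$. Suppose that alternative (1) of the theorem fails. Then $f-ce_0$ is non-null for every $c$. The vector $e_0$ is non-null as well.

*There is a deterministic $c$ such that, with $g=f-ce_0$, the $2\times2$ matrix $\Sigma$ of the pair $(g,e_0)$ is $\mathbb P_*$-a.s. positive definite.*

To prove this, consider any non-null pair $(g,h)$. By (6.4), its matrix has the form $\sum_k\mathcal X_k\Sigma_k$, with deterministic positive semidefinite $\Sigma_k$. Its kernel is $\bigcap_k\ker\Sigma_k$, which is deterministic.

Suppose the matrix is singular. Its diagonal entries are positive, so the kernel is spanned by some $(1,-c)$ with $c\ne0$. Any nonzero $\Sigma_k$ is then singular and has two positive diagonal entries. The strict inequality in Step 2 forces $m_k(g)=m_k(h)$ for this $k$, and therefore $w_g=w_h$. Moreover, (6.4) gives $\mathcal C_t(g-ch,g-ch)=o(w_h)$.

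Now apply this to $(f,e_0)$. If its matrix is nonsingular, take $c=0$. Otherwise we obtain $c$ with $w_{f-ce_0}=o(w_{e_0})$. The pair $(f-ce_0,e_0)$ then has unequal weights, so its matrix is nonsingular.

### Step 4: convergence at deterministic times

*For non-null $g_1,\dots,g_r$, the vector $(G(t)g_l/\sqrt{w_{g_l}(t)})_l$ converges stably under $\mathbb P_*$ to a centred conditionally Gaussian vector with covariance $(\Sigma(g_l,g_{l'}))$.*

We use the characteristic function method for stable martingale limits; compare [6, Chapter 3]. First, for non-null $g$,
$$\sup_{s\ge0}\frac{\|\hat\xi_k\Gamma_k(t-s)g\|}{\sqrt{w_g(t)}}\to0 . \tag{6.6}$$
Indeed, if $m_k(g)=2d+1$, the numerator is $O(t^de^{\rho_kt/2})$. If $m_k(g)=0$ and $\rho_k>0$, it is $O(e^{(\rho_k/2-\epsilon)t})$ for some $\epsilon>0$. If $m_k(g)=\rho_k=0$, it is bounded, and $w_g\to\infty$.

Fix real numbers $a_l$. By (6.2), $\sum_la_lG(t)g_l/\sqrt{w_{g_l}(t)}$ is the terminal value of a martingale
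$$Z_t(s)=\sum_k\int_0^s\!\!\int H_{t,k}(u,z)\,\tilde\mu_k(du,dz)$$
with deterministic integrands. On $\Omega_*$ we have $\langle Z_t\rangle_\infty\to\varsigma^2:=\sum a_la_{l'}\Sigma(g_l,g_{l'})$. By (6.6), $\delta_t:=\sup_{k,u}\|H_{t,k}(u,\xi_k)\|\to0$. Define
$$\Psi_t(s)=\sum_k\int_0^sX_k(u)\int\big(e^{\mathrm iH_{t,k}}-1-\mathrm iH_{t,k}\big)(u,z)\,\mathbb P(\xi_k\in dz)\,du .$$
Then $|\Psi_t(s)|\le\langle Z_t\rangle_s/2$.

Since $\mathcal H_k$ is finite-dimensional, there is $\eta_k\in L^2$ such that $|\chi|\le\eta_k\|\chi\|$ for all $\chi\in\mathcal H_k$. Taylor's formula gives
$$\big|\Psi_t(\infty)+\tfrac12\langle Z_t\rangle_\infty\big|\le\langle Z_t\rangle_\infty\max_k\mathbb E\big[\eta_k^2\min(1,\delta_t\eta_k)\big].$$
So $\Psi_t(\infty)\to-\varsigma^2/2$ on $\Omega_*$.

Let $\mathcal L_t$ be the local martingale $\exp(\mathrm iZ_t-\Psi_t)$, stopped when $\langle Z_t\rangle$ reaches a fixed level $K$. It is a martingale bounded by $e^{K/2}$. For fixed $T$, we have $\mathbb E\langle Z_t\rangle_T\le\delta_t^2\,\mathbb E|A(T)|\to0$. Hence, for $B\in\mathcal F_T$,
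$$\mathbb E[1_B\mathcal L_t(\infty)]=\mathbb E[1_B\mathcal L_t(T)]\to\mathbb P(B).$$
By approximation in $L^1$, $\mathbb E[\Xi\mathcal L_t(\infty)]\to\mathbb E\Xi$ for every bounded $\mathcal F_\infty$-measurable $\Xi$. Take $\Xi=1_Be^{-\varsigma^2/2}$ with $B\subset\Omega_*\cap\{\varsigma^2<K\}$. This gives
$$\mathbb E[1_Be^{\mathrm iZ_t(\infty)}]\to\mathbb E[1_Be^{-\varsigma^2/2}].$$
Letting $K\to\infty$ proves the claim.

The same argument has a further consequence:
$$\hat Rh=\lambda h,\ h\ne0\quad\Longrightarrow\quad Vh\ne0\quad\mathbb P_*\text{-a.s.} \tag{6.7}$$
Such an $h$ is non-null, and $P_kh=h$ for all $k$. So the martingale $Z_t$ with terminal value $G(t)h/\sqrt{w_h(t)}$ vanishes on $[0,t]$, and $\mathbb E[\mathcal L_t(\infty)\mid\mathcal F_t]=1$.

Let $B=\Omega_*\cap\{Vh=0,\ \Sigma(h,h)<K\}$, and let $\chi_t=\exp(-\mathrm i\hat X(t)h/\sqrt{w_h(t)})$. This variable is $\mathcal F_t$-measurable. Replacing $1_B$ by $\mathbb P(B\mid\mathcal F_t)$ therefore shows that $\mathbb E[1_B\chi_t(\mathcal L_t(\infty)-1)]\to0$.

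On $B$ we have $G(t)h=\hat X(t)h$, so $\chi_t\mathcal L_t(\infty)\to e^{\Sigma(h,h)/2}$. As $|\chi_t|=1$, we get $\mathbb E[1_Be^{\Sigma(h,h)/2}]\le\mathbb P(B)$. Since $\Sigma(h,h)>0$, this forces $\mathbb P(B)=0$, which proves (6.7).

### Step 5: convergence at the draw times

*Step 4 remains true with $t$ replaced by $\tau_n$.*

Fix a non-null $g$. Let $\bar G$ and $\bar M$ be the restrictions of $G$ and $\sum_kM_k$, viewed as linear functionals, to the $\hat R$-invariant space spanned by $g,\hat Rg,\hat R^2g,\dots$. Then
$$d\bar G=\bar G\hat R\,dt+d\bar M .$$

For $h$ in this space, $F_{k,h}$ is, away from $0$, a linear combination of $F_{k,g}$ and its derivatives. So (6.5) gives $\mathbb E|\bar G(t)|^2=O(w_g(t))$. By (6.3), only colours with $F_{k,g}\not\equiv0$ contribute to $\bar M$. For these colours, $X_k(t)=O(w_g(t))$ both in mean and a.s. on $\Omega_*$.

For fixed $b$, the inequalities of Doob and Gronwall now give
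$$\mathbb E\sup_{|t-s_n|\le b}|\bar G(t)|^2=O(w_g(s_n)).$$
Let $\tau_n'\in[s_n-b,s_n+b-1]$ be stopping times, and let $\delta\le1$. On $[\tau_n',\tau_n'+\delta]$, the drift of $\bar G$ is at most $K\delta\sup_{|t-s_n|\le b}|\bar G(t)|$. On the same interval the bracket of $\bar M$ increases by at most $K_*\delta w_g(s_n)$. Here $K_*$ is finite on $\Omega_*$ and does not depend on $n$, $\delta$ or $\tau_n'$. By Lenglart's inequality,
$$\sup_{0\le u\le\delta}\frac{|G(\tau_n'+u)g-G(\tau_n')g|}{\sqrt{w_g(s_n)}}\to0\quad\text{in }\mathbb P_*\text{-probability as }\delta\to0, \tag{6.8}$$
uniformly over large $n$ and over such stopping times.

Recall (5.2). Given $\epsilon>0$, choose $b$ with $\mathbb P_*(|\Theta|>b-2)<\epsilon$. For each $\delta$ there are $T$ and a finitely valued $\mathcal F_T$-measurable variable $\Theta'\in[-b,b-1]$ such that
$$\mathbb P_*(\Theta'<\Theta<\Theta'+\delta)>1-2\epsilon .$$
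For large $n$, $\tau_n'=s_n+\Theta'$ is a stopping time, and $\tau_n\in[\tau_n',\tau_n'+\delta]$ with $\mathbb P_*$-probability at least $1-3\epsilon$. On this event, $w_g(\tau_n)/w_g(\tau_n')=1+O(\delta)$.

The stable convergence of Step 4 holds at $\tau_n'$, because $\Theta'$ takes finitely many values. Apply (6.8) to each $g_l$, let $\delta\to0$, and then let $\epsilon\to0$. This proves the claim.

### Step 6: changing the clock

All eigenvalues of $\hat R$ other than $\lambda$ have real part at most some $\lambda'<\lambda$. Hence $e^{-\lambda t}x_0(t)$ is a random polynomial plus an exponentially small term. By (6.5), $e^{-\lambda t}(N(t)-x_0(t))\to0$ in $L^2$. Therefore, $\mathbb P_*$-a.s.,
$$x_0(t)\sim N(t)\sim\mathcal Nt^\kappa e^{\lambda t},\qquad x_0'(t)\sim\lambda x_0(t).$$
So $\theta_n$ exists for large $n$, and $\theta_n-\tau_n\to0$.

Take $g=f-ce_0$ from Step 3. Since $N(\tau_n)=n=x_0(\theta_n)$, we have
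$$(X_n-x(\theta_n))f=G(\tau_n)g+\big(\hat x(\tau_n)-\hat x(\theta_n)\big)g,\qquad x_0(\tau_n)-x_0(\theta_n)=-G(\tau_n)e_0 .$$
Cauchy's mean value theorem gives the exact identity
$$(X_n-x(\theta_n))f=G(\tau_n)g-D_n\,G(\tau_n)e_0, \tag{6.9}$$
where $D_n$ is the value of $D(t)=\hat x'(t)g/x_0'(t)$ at a point between $\tau_n$ and $\theta_n$.

Write $w_g(t)=t^me^{\rho t}$. Since $\hat\xi_ke_0=1$ for all $k$, we also have $w_{e_0}(t)=t^{m_0}e^{\lambda t}$ for some $m_0$. By (6.1) and (6.3),
$$\hat x'(t)g=\sum_{k=1}^qx_k(t)\,\mathbb E[\hat\xi_kg]=O(e^{(\rho+\epsilon)t})\quad\text{for every }\epsilon>0. \tag{6.10}$$
Let $P$ be the spectral projection of $\hat R$ for the eigenvalue $\lambda$.

*Case $Pg=0$.* Then (6.10) holds with $\rho$ replaced by $\rho''=\min(\rho,\lambda')$. Thus $D(t)^2w_{e_0}(t)=O(e^{(2\rho''-\lambda+\epsilon)t})$ for every $\epsilon>0$. This is $o(w_g(t))$, because $2\rho''-\lambda<\rho''\le\rho$. Put
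$$\beta=\rho/\lambda,\qquad\gamma=m-\beta\kappa .$$

*Case $Pg\ne0$.* Let $j$ be the largest integer with $h=(\hat R-\lambda)^jPg\ne0$. Then $\hat Rh=\lambda h$, and (6.7) gives $\hat x'(t)g\sim\lambda(Vh)\,t^je^{\lambda t}/j!$. So $\rho=\lambda$ by (6.10), and $D_n/(\log n)^{j-\kappa}$ has a finite nonzero limit $\mathbb P_*$-a.s. Put
$$\beta=1,\qquad\gamma=\max(m,\ m_0+2j-2\kappa)-\kappa .$$

In both cases $b_n^2:=n^\beta(\log n)^\gamma\to\infty$, since $w_g\to\infty$. By (5.2),
$$b_n^{-1}\Big(\sqrt{w_g(\tau_n)},\ -D_n\sqrt{w_{e_0}(\tau_n)}\Big)\to a\qquad\mathbb P_*\text{-a.s.},$$
where $a$ is a finite nonzero random row vector.

By (6.9) and Step 5, $(X_n-x(\theta_n))f/b_n$ converges stably to $\sigma\mathcal Z$, where $\sigma^2=a\Sigma a^{\mathsf T}$ and $\Sigma$ is the matrix of the pair $(g,e_0)$. By Step 3, $\sigma>0$ $\mathbb P_*$-a.s. For several vectors $f$, apply Step 5 to $e_0$ and all the corresponding vectors $g$ together. ∎
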